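# Willems' conjecture on Brauer character degrees for all primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Willems conjectured that the squares of the irreducible $p$-Brauer character degrees of a finite group $G$ sum to at least $|G|_{p'}$. Malle established this for $p=2$. We prove it for every prime. The main work concerns alternating groups and their double covers. It combines a bound for certain decomposition numbers with the construction of characters of defect zero and very large degree.

## 1. Introduction

Let $G$ be a finite group and $p$ a prime. Over an algebraically closed field of characteristic $p$, the semisimple quotient of the group algebra has dimension $\sum_{\varphi\in\mathrm{IBr}(G)}\varphi(1)^2$. Willems [W] conjectured the following lower bound for it.

**Theorem 1.** *For every finite group $G$ and every prime $p$,*
$$|G|_{p'}\le\sum_{\varphi\in\mathrm{IBr}(G)}\varphi(1)^2 .$$

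Willems treated $p$-solvable groups and groups of Lie type in defining characteristic. He also predicted when equality holds, which we do not address. Tong-Viet [TV, Prop. 1.1] showed that Theorem 1 follows if
$$|G/Z(G)|_{p'}\le\sum_{\varphi\in\mathrm{IBr}(G|\vartheta)}\varphi(1)^2\tag{1}$$
for all quasi-simple $G$ with centre of $p'$-order and all faithful $\vartheta\in\mathrm{Irr}(Z(G))$. He checked (1) for sporadic groups and exceptional covers. Malle [M] proved it for $p=2$, in non-defining characteristic, and for many groups in defining characteristic. For odd $p$ this leaves some classical groups, and the alternating groups with their double covers.

Let $n!\,\alpha^+(n)$ be the sum of the squared irreducible Brauer degrees of $\mathfrak S_n$. Define $\alpha^-(n)$ likewise, using the spin characters of $2.\mathfrak S_n$.

**Theorem 2.** *If $p$ is odd, then $\alpha^\pm(n)\ge 1/(n!)_p$ for all $n$.*

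Section 2 shows that a character of defect zero yields large Brauer characters in nearby degrees $n$. Section 3 finishes the groups of Lie type. Section 4 proves Theorem 2 when $n$ is small compared with $p^2$, by averaging over many characters. Sections 5 and 6 construct characters of defect zero for the remaining $n$.

The proof involves numerical verification of explicit elementary inequalities. These were evaluated by hand, in the small cases and at the critical points of each range, and are stated so that they can be rechecked mechanically.

## 2. Preliminary results

From now on $p=2\ell+1$ is odd and $\nu(n)=\log (n!)_p$. We must show that $-\log\alpha^\pm(n)\le\nu(n)$. By Clifford theory this is equivalent to (1) for $\mathfrak A_n$ and $2.\mathfrak A_n$. It holds for $n<2p$, where Sylow subgroups are cyclic [M, Lemma 2.2], and for $n\le12$ by the tables in [JLPW].

In the spin case partitions are strict and diagrams are shifted. We replace each pair $\chi\ne\chi^a$ of associate ordinary or Brauer characters by $(\chi+\chi^a)/\sqrt2$. This preserves sums of squared degrees. We write $v_\lambda$ for the resulting ordinary characters and $u$ for the irreducible Brauer characters.

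Let $H(\lambda)$ be the product of the hook lengths, respectively bar lengths, of $\lambda\vdash n$. Put $P(\lambda)=v_\lambda(1)^2/n!$ and $\psi(\lambda)=-\log P(\lambda)$. In the linear case $P(\lambda)=n!/H(\lambda)^2$. For strict $\lambda$ with $k$ parts,
$$P(\lambda)=\frac{2^{n-k}\,n!}{H(\lambda)^2},\qquad H(\lambda)=\prod_i\lambda_i!\prod_{i<j}\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j}.\tag{2}$$
A *core* means a $p$-core, respectively a $p$-bar core. For a core, $v_\lambda$ is one of the $u$.

Residues lie in $\mathbb Z/p$ in the linear case. In the spin case they repeat along each row as $0,1,\dots,\ell,\dots,1,0$. Put $c_i=\sqrt2$ for a non-zero spin residue $i$, and $c_i=1$ otherwise. We use the following facts from modular branching theory ([K, Ch. 11 and 22], [BK]).

* Restriction and induction of Brauer characters equal $\sum c_ie_i$ and $\sum c_if_i$. On $v_\lambda$, the operators $e_i$ and $f_i$ remove and add nodes of residue $i$ according to the ordinary branching rule.
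* Up to positive scalars, the $e_i,f_i$ are Chevalley generators of an integrable representation of an affine Lie algebra. Each $u$ is a weight vector, with weight given by its residue content. Operators for non-adjacent residues commute.
* The divided powers $e_i^{(a)}=e_i^a/a!$ and $f_i^{(a)}$ send each $u$ to a non-negative integral combination of the $u$'s.

Let $\lambda$ be a core of size $n'$ and put $j=|n-n'|$. Consider the ways of adding or removing $j$ nodes to reach a partition of $n$, such that no two of their residues are adjacent. Let $N(\lambda,n)$ count the multisets of residues that arise, each with weight $\prod c_i^2$. Set
$$c(\lambda,n)=\log\frac{\max(n,n')!}{\min(n,n')!\;j!^2\,N(\lambda,n)} .$$

**Lemma 2.1.** *We have $\alpha^\pm(n)\ge\sum_\lambda P(\lambda)e^{-c(\lambda,n)}$, where $\lambda$ runs over the cores of size $n'$.*

*Proof.* Suppose $n>n'$ and fix an admissible multiset. Some $u$ of the corresponding weight contains $v_\lambda$ in its restriction. Since the operators commute, the relevant component of this restriction is
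$$j!\prod_i c_i^{a_i}e_i^{(a_i)}u,$$
where the $a_i$ are the multiplicities in the multiset. So $v_\lambda$ occurs with multiplicity at least $j!\prod c_i^{a_i}$.

For fixed $\lambda$, different multisets give different $u$. Contributions of different $\lambda$ to the same degree $u(1)$ add up. Squaring and summing gives the claim. For $n<n'$, argue with the induced character, which has degree $u(1)\,n'!/n!$. ∎

If the partition reached is again a core, the proof bounds its own degree, so the lemma can be iterated.

Since $x^j/j!^2\le e^{2\sqrt x}$, we have $c(\lambda,n)\le2\sqrt{\max(n,n')}$ whenever $N\neq0$. In the spin case this improves to $\sqrt{2\max(n,n')}$ if residue $0$ can be avoided.

The *double* of a strict partition $\lambda\vdash n'$ is the partition $\hat\lambda\vdash2n'$ with Frobenius symbol $(\lambda_i\mid\lambda_i-1)$. It is a core if $\lambda$ is, it is not self-conjugate, and $H(\hat\lambda)=2^kH(\lambda)^2$. Thus $P(\hat\lambda)=P(\lambda)^2\binom{2n'}{n'}4^{-n'}$, and we obtain:

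**Corollary 2.2.** *Theorem 2 holds for $\alpha^-(n)$, respectively $\alpha^+(n)$, if some strict core $\lambda\vdash n'$ satisfies*
$$\psi(\lambda)+c(\lambda,n)\le\nu(n),\tag{3}$$
*respectively*
$$2\psi(\lambda)+\tfrac12\log\bigl(\pi(n'+\tfrac12)\bigr)-\log2+c(\hat\lambda,n)\le\nu(n).\tag{4}$$

## 3. Groups of Lie type in defining characteristic

**Proposition 3.1.** *Inequality (1) holds for groups of Lie type in odd defining characteristic.*

*Proof.* By [M, §3] only the types $A_4$, ${}^2A_4$, $B_n$, $C_n$ ($n\ge3$) and $D_n$, ${}^2D_n$ ($n\ge4$) remain. Let $V$ be a trivial or minuscule module with central character $\vartheta$. Let $\mathrm{St}$ be the Steinberg module and $L$ a simple quotient of $\mathrm{St}\otimes V$. Then $L$ lies over $\vartheta$, and $\mathrm{St}$ embeds in $L\otimes V^*$. Hence $\dim L\ge|G|_p/\dim V$.

It is therefore enough that $|G|_p^2/|G|_{p'}\ge(\dim V)^2$. In types $A$, $B/C$ and $D$ the left side is at least $q^6$, $q^{n^2-n}$ and $q^{n^2-2n}$. The right side is at most $100$, $4^n$ and $4^{n-1}$. As $q\ge3$, the claim follows. ∎

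## 4. Alternating groups of small degree

Let $p\ge11$. In the linear case let $\mathcal F$ be the set of partitions inside the $p\times p$ square, and put $M=p^2$. In the spin case let $\mathcal F$ be the set of strict partitions with all parts below $p$, and put $M=\binom p2$. Write $\mathcal F_n$ for the members of size $n$.

Let $S_w=2,6,22,90,\dots$ ($w\ge1$) be the large Schröder numbers. With $W=\lfloor n/p\rfloor$, put $\tau=2^WS_W$. In the linear case with $p\mid n$, put instead $\tau=2^{W+1}WS_{W-1}$. In both cases $\tau\le12^W$.

**Proposition 4.1.** *We have $\alpha^\pm(n)\ge P(\mathcal F_n)/\tau$.*

*Proof.* Write $v_\lambda=\sum d_{\lambda u}u$ on $p$-regular elements. By Cauchy–Schwarz,
$$v_\lambda(1)^2\le\Bigl(\sum_ud_{\lambda u}\Bigr)\sum_ud_{\lambda u}u(1)^2 .$$
So it suffices to bound the row and column sums of $(d_{\lambda u})_{\lambda\in\mathcal F_n}$.

We encode $\lambda$ by a word, in the manner of Brundan and Stroppel [BS]. In the spin case, the letter at position $c\in\{1,\dots,\ell\}$ is $\vee,+,-$ or $\wedge$ according as $\lambda$ contains neither of $c,p-c$, only $c$, only $p-c$, or both. In the linear case, place beads at the integers $\lambda_i-i$. The letter at $c\in\{0,\dots,p-1\}$ is $\circ,\vee,\wedge$ or $\times$ according as neither of $c-p,c$ is occupied, only $c-p$, only $c$, or both. In both cases the weight $w$ of the block is the number of letters $\wedge$.

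Each residue has at most two removable nodes, and if there are two then none is addable. If $f_iv_\lambda=0$, then $f_i$ kills every constituent $u$. Hence $e_i^{(a)}u\neq0$, where $a$ is the number of removable $i$-nodes. We call the removal of these $a$ nodes *extremal*.

*Column sums are at most $2^w$.* Choose $i$ with $e_iu\ne0$. Take $a$ maximal with $e_i^{(a)}u\ne0$, and let $u'$ be a constituent of $e_i^{(a)}u$. Then $d_{\lambda u}\le d_{\mu u'}$, where $\mu$ is $\lambda$ with its $a$ removable $i$-nodes deleted. This deletion does not raise the weight. At most two $\lambda\in\mathcal F$ give the same $\mu$. If two do, they differ by $\vee\wedge\leftrightarrow\wedge\vee$, and $\mu$ has weight $w-1$. Now use induction on $n$.

*Row sums.* Extremal removals do not decrease the row sum, and they eliminate all letters other than $\vee,\wedge$.

* In the spin case, $-$ moves right and turns into $+$ at position $\ell$. The letter $+$ moves left and turns into $\vee$ at position $1$.
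* In the linear case, $\times$ moves left and $\circ$ moves right. At the two ends they turn into $\vee$ together.

The order of the other letters is unchanged.

Now suppose the word consists of $\vee$ and $\wedge$. In the linear case assume that both end letters are $\vee$, which is automatic if $p\nmid n$. Removable nodes correspond to adjacent unequal letters, where in the spin case we imagine a $\vee$ at position $0$. Label such a node by $(m,\text{left})$ or $(m,\text{right})$ if it lies on that side of the $m$-th $\wedge$.

To each constituent $u$ assign the rightmost node whose operator $e_i$ does not kill $u$. Remove this node, which lowers the weight by one, and perform extremal removals as above. All $e_{i'}$ with $i'\ge i+2$ kill $e_iu$.

This vanishing survives the extremal removals. Indeed, up to scalars they act on each constituent as simple reflections. Their product carries the simple root belonging to two adjacent letters to the simple root belonging to the same letters in their new positions.

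Consequently a label with index $m$ is followed either by one with smaller index or by $(m,\text{left})$. The row sum is thus at most the number of sequences $m_1\ge\dots\ge m_w\ge1$ with $m_r\le w-r+1$, each weighted by $2^{\#\{m_1,\dots,m_w\}}$. This number is $S_w$.

In the excluded linear case there are at most $2w$ removable nodes. After removing any one of them, the assumption on the end letters holds. This gives the bound $2wS_{w-1}$. ∎

**Proposition 4.2.** *If $n\le M/2$, then*
$$-\log P(\mathcal F_n)\le\frac{n^3}{6M^2}\,e^{1.61n/M}+0.2 .$$
*Moreover $P(\mathcal F_n)\ge\frac12$ if $n\le p^2/15$ in the spin case, or $n\le2p^2/15$ in the linear case.*

*Proof.* For a node of content $c$ put $h=c^2$ in the linear case and $h=\binom{c+1}2$ in the spin case. Take a uniformly random standard tableau of the largest shape in $\mathcal F$. By the hook formulas, its first $n$ entries have shape $\lambda$ with probability
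$$Q_n(\lambda)=P(\lambda)\prod_{\text{nodes of }\lambda}(1-h/M)\Big/\prod_{j<n}(1-j/M).$$
This is a special case of the $z$-measures of Kerov, Olshanski and Vershik, and of Borodin's shifted analogue.

Let $h_j$ be the value of $h$ at entry $j+1$, and put $m_r(j)=\mathbb E\,h_j^r$. The function $\sum_{\text{nodes}}h^r$ is a combination of shifted Schur functions, respectively factorial Schur $P$-functions, of degree at most $2r+1$. By the formulas for skew dimensions in [OO] and [I1], such a function of degree $d$ has $Q_n$-mean proportional to $n(n-1)\cdots(n-d+1)$. So $m_r$ is a polynomial of degree at most $2r$. It is invariant under $j\mapsto M-1-j$, by the symmetry of the shape.

Evaluating at $j=0,1,2$ gives
$$m_1(j)=\frac{j(M-1-j)}{M-2},\qquad m_2=m_1+Bm_1(m_1-1)\quad\text{with } B\ge2 .$$
Put $x=j/M\le\frac12$, so that $m_1\ge Mx(1-x)$. The function $-\log(1-y)/y$ is convex and increasing, with derivative below $1.3$ on $[0,\frac12]$. Jensen's inequality with weights $h_j$ yields
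$$-\mathbb E\log(1-h_j/M)\ge-\tfrac12\log\bigl(1-2x(1-x)\bigr)-\tfrac{1}{3M}.$$
Applying Jensen's inequality to $P(\mathcal F_n)=\mathbb E_{Q_n}(P/Q_n)$, we get
$$-\log P(\mathcal F_n)\le\frac M2\int_0^{n/M}\log\Bigl(1+\frac{x^2}{(1-x)^2}\Bigr)dx+0.2 .$$
Comparing derivatives gives the first claim.

Under Schensted insertion, $\lambda_1$ and $\lambda_1'$ are the lengths of longest monotone subsequences of a permutation. Under shifted insertion [S], $\lambda_1$ is the length of a longest unimodal subsequence. So $1-P(\mathcal F_n)$ is at most $2\binom np/p!$, respectively $2^{p-1}\binom np/p!$. As $2e^2<15$, the second claim follows. ∎

Define $n_0(p)$ as follows.

| $p$ | 17 | 19 | 23 | 29 | 31 | 37 | 41 | 43 | 47 | $53$ to $199$ | $\ge211$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $n_0$ | 55 | 66 | 99 | 154 | 174 | 240 | 296 | 319 | 372 | $\lfloor\frac49p^{7/4}\rfloor$ | $\lfloor3.2(p/\log p)^2\rfloor$ |

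**Corollary 4.3.** *For $p\ge17$, Theorem 2 holds for $\alpha^-(n)$ if $n\le n_0$, and for $\alpha^+(n)$ if $n\le2n_0$. It also holds for $\alpha^+(n)$ if $p=11$, $n\le43$, or $p=13$, $n\le63$.*

*Proof.* We need $\log\tau-\log P(\mathcal F_n)\le W\log p$. For $p>1024$ this follows from the second part of Proposition 4.2. Otherwise substitute the first part. For each $W$, only the largest $n$ and $n=Wp$ need to be tested. For $p\ge211$ the bound $\tau\le12^W$ suffices. ∎

## 5. Alternating groups at small primes

Let $x_j=2j-1+\lfloor(j-1)/\ell\rfloor$ enumerate the positive integers whose remainder modulo $p$ is odd. Suppose a finite set $A$ of positive integers contains $j-\ell$ whenever it contains $j>\ell$. Then $\{x_j:j\in A\}$ is a strict core, and it remains one if every part is increased by $1$.

Every part of the first core can be raised by one, and the residues involved are pairwise non-adjacent. The same holds for lowering parts, and for the arms of the double. If $r$ parts are smaller than $p$, it follows that
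$$N(\lambda,n'\pm j)\ge2^j\binom{\lfloor r/2\rfloor}{j},\qquad N(\hat\lambda,2n'\pm j)\ge\binom rj.\tag{5}$$

Let $\delta_q=(q,q-1,\dots,1)$ and $b=\lfloor\ell/2\rfloor$. For $\mu\subseteq\delta_b$ with at most $k$ parts and $\varepsilon\in\{0,1\}$, let $\lambda(k,\mu,\varepsilon)$ be the core with parts
$$x_{\mu_i+k+1-i}+\varepsilon\qquad(1\le i\le k).$$
We only use $\mu$ lying between two consecutive staircases $\delta_q,\delta_{q+1}$, and call the resulting cores *standard*. We compare $\lambda$ with the partition $\kappa$ given by $\kappa_i=2(\mu_i+k-i)+1$, and put $s_i=\lambda_i-\kappa_i$.

**Proposition 5.1.** *Let $p\le199$ and $m\le\min(|\delta_b|,|\delta_k|)$. There is a standard core $\lambda(k,\mu,\varepsilon)$ with $|\mu|=m$, of size $n$ say, such that*
$$\begin{aligned}\psi(\lambda)\le{}&k^2\Bigl(\log\frac{8k^2}n-2\Bigr)+m\Bigl(\log\frac{128k^2m}{n^2}-1\Bigr)-\frac{m^2}{4k^2}+\sum_is_i\Bigl(1+\log\frac{(\lambda_1+\lambda_i)^2}{8n}\Bigr)\\&+k\log2+1.3\sqrt m+\tfrac16\log k+0.85-\tfrac12\log(2\pi n).\end{aligned}\tag{6}$$

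*Proof.* We pass from $\kappa$ to $\lambda$ by repeatedly raising the largest parts $y_1>\dots>y_h$ by one. In (2), factors involving one raised and one unraised part decrease. As parts differ by at least two,
$$(y_j+1)\prod_{i<j}\frac{y_i+y_j+2}{y_i+y_j}\le\frac{y_1+y_j+2}2 .$$
Hence $H(\lambda)\le H(\kappa)\prod_i\bigl((\lambda_1+\lambda_i)/2\bigr)^{s_i}$.

Let $H_k=H(2k-1,\dots,3,1)$. Telescoping (2) over the contents $c,c'$ of the nodes of $\mu$ gives
$$H(\kappa)=H_k\,H(\mu)\prod_c(8k+4c)\Bigl(1-\frac1{(2k+2c)^2}\Bigr)^{1/2}\prod_{c,c'}\Bigl(1-\frac1{(2k+c+c')^2}\Bigr)^{1/2},$$
where $H(\mu)$ is the ordinary hook product. Conjugating $\mu$ if necessary, we may assume $\sum c\le0$. Then convexity yields
$$H(\kappa)\le H_kH(\mu)(8k)^me^{-m^2/8k^2}.$$

Stirling's formula gives
$$2\log H_k\le k^2(\log16k^2-3)+\tfrac16\log k+\tfrac14 .$$
It also gives, for $m=|\delta_q|$,
$$2\log H(\delta_q)\le m(\log8m-3)+\sqrt{2m}\log2+\tfrac1{12}\log q-0.05.$$

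For intermediate $m$, add to $\delta_q$ a uniformly random set of addable nodes of the required size. A hook length $h$ becomes $h+1$ with probability at most $(q+1)/2q$. Otherwise it becomes $h$ or $h+2$. By Wallis' product, the mean of $2\log H(\mu)$ exceeds the linear interpolation between $\delta_q$ and $\delta_{q+1}$ by at most $\frac{q+1}2\log\frac\pi2$. For $q\le49$ this yields a $\mu$ with
$$2\log H(\mu)\le m(\log8m-3)+1.3\sqrt m+0.6 .$$
Substituting these bounds in (2) gives (6). ∎

Table 1 lists the additional cores needed in very small degrees. Each linear core is used together with its conjugate.

**Table 1. Additional cores**

| $p$ | strict | linear, in Frobenius notation |
|---|---|---|
| 3 | | $(6,3,0\mid4,1,0)$, $(6,3,0\mid6,3,0)$, $(9,6,3,0\mid7,4,1,0)$ |
| 5 | | $(4,2\mid4,1)$, $(5,2,0\mid3,1,0)$, $(6,1\mid4,2)$, $(5,3,0\mid3,2,0)$, $(5,2,0\mid5,3,0)$, $(6,3,1\mid5,4,0)$, $(7,3,2\mid5,3,0)$ |
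| 7 | $(8,5,1)$, $(8,4,2,1)$, $(9,6,3,2)$ | $(5,2\mid3,2)$, $(5,2,0\mid3,2,0)$, $(5,2\mid5,2)$, $(5,2,0\mid5,2,0)$, $(5,2,0\mid5,3,0)$, $(7,3,0\mid4,2,0)$, $(7,3,0\mid5,2,0)$, $(7,4,0\mid5,3,0)$, $(8,3,1\mid6,2,0)$, $(6,4,2\mid5,3,1)$, $(8,4,1\mid6,3,0)$, $(8,4,1\mid7,3,0)$, $(8,4,1\mid6,4,1)$, $(7,4,2,0\mid7,5,3,0)$ |
| 11 | $(10,7,5,2)$, $(10,8,5,2)$, $(12,8,4,2,1)$, $(12,9,6,4,1)$, $(16,12,9,5,3,1)$ | $(11,7,4,2,0\mid11,7,4,2,0)$ |
| 13 | $(11,8,6,3,1)$, $(12,10,7,4,2)$, $(14,10,7,4,1)$, $(14,11,7,4,1)$, $(14,11,8,4,1)$ | |

Put $n_1(p)=\max(5000,75p)$.

**Proposition 5.2.** *Theorem 2 holds for $p\le37$. For $41\le p\le199$, it holds for $\alpha^-(n)$ if $n\le n_1$, and for $\alpha^+(n)$ if $n\le2n_1$.*

*Proof.* We consider the degrees not covered so far. Ranges are given for the spin case and are to be doubled in the linear case.

*(a) $p=3$.* The standard cores are $(3k-2,\dots,4,1)$ and $(3k-1,\dots,5,2)$. By (2) and Stirling's formula they satisfy $\psi\le0.04k^2+k$. Each is obtained from the preceding one by adding nodes of a single residue. Consecutive doubles are joined by at most three such steps through cores. Thus every degree is reached by at most two applications of Lemma 2.1. For $n>100$ the general bound on $c(\lambda,n)$ suffices. For smaller $n$, use the exact costs and Table 1.

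*(b) $p\ge5$ and $n\le800$.* Evaluate (2) for the standard cores of size near $n$ and for the cores of Table 1, and apply Lemma 2.1. For example, take $p=11$, $n=31$ and $\lambda=(12,9,5,3,1)$. Then $\psi=3.08$ and $N=6$, and
$$\psi+\log(31/6)=4.72<2\log11 .$$
For $p\ge17$ the standard cores suffice.

*(c) $n>800$, with $n\le50000$ if $p\le37$ and $n\le n_1$ otherwise.* Here the estimate (6) is enough. For fixed $k$, increasing $m$ by one increases the size by at most $3$, and by exactly $2$ while all parts are below $p$.

As long as $\delta_b$ is large enough, take $m$ from an interval of length about $k$ around $0.07n$. Then (6) gives
$$\psi\le0.0102n+0.99\sqrt n-\tfrac12\log n+2.3+1.3\max\Bigl(0,\Bigl\lceil\frac{2.65\sqrt n+2-p}4\Bigr\rceil\Bigr).$$
We need $j\le1$ in (3) and $j\le3$ in (4), with $j\le2$ when all parts are below $p$. Both inequalities follow from (5). They are tightest at the lower end of the range.

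For larger $n$, take $m$ from the top $k$ admissible values, or take $\mu=\delta_b$ with both values of $\varepsilon$. In the latter family, consecutive sizes differ by at most $k+k/\ell+2$, and Lemma 2.1 reaches every intermediate degree. Substituting (6) and the exact costs, one of these two choices gives (3) and (4) up to the stated bounds.

*(d) $5\le p\le37$ and $n>50000$.* Take $\mu=\emptyset$ and both values of $\varepsilon$. With $\beta=p/(p-1)$, concavity in (6) gives $\psi\le\gamma_pn'+k$, where
$$\gamma_p=\frac1\beta\Bigl(\log\frac8\beta-2\Bigr)+\frac1p\Bigl(1+\log\frac{25\beta}{18}\Bigr).$$
The difference $\frac{\log p}{p-1}-\gamma_p$ exceeds $0.0129$, and exceeds $0.17$ for $p\le7$. For $p\ge11$, the remaining terms in (3), and in (4) divided by two, total less than $2.6\sqrt n$. For $p\le7$ they total less than $4\sqrt n$. Both inequalities follow. ∎

## 6. Alternating groups of large degree

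It remains to treat $p\ge211$ with $n>n_0$, and $41\le p\le199$ with $n>n_1$, again with doubled ranges in the linear case. We approximate the limit shape of Logan–Shepp [LS] and Vershik–Kerov [VK] by cores. For its shifted version see Ivanov [I2].

For a real parameter $\theta\ge95$, put
$$t=4\theta/p,\qquad J=\lceil t/2\rceil,\qquad \rho(x)=\tfrac1\pi\arccos(x/2\theta)\quad(0\le x\le2\theta),$$
with $\rho=0$ beyond $2\theta$. Let $\lambda\vdash n'$ have $k$ parts, differing by at least two. Suppose they form $g$ maximal progressions of difference two. Put
$$\sigma=\tfrac12\sum_i\mathbf 1_{[\lambda_i-1,\lambda_i+1]},\quad f=\sigma-\rho,\quad D(x)=\int_x^\infty f,\quad U(x)=2\int_{2\theta}^{\max(x,2\theta)}\operatorname{arcosh}\frac y{2\theta}\,dy.$$
Norms are taken in $L^2(0,\infty)$.

**Lemma 6.1.** *If $n'\ge4000$, then for every $a>0$,*
$$\psi(\lambda)\le an'-\tfrac12\theta^2(1-e^{-a})+X,$$
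*where*
$$X=\pi\|D\|\|f\|+0.804k+0.228g+\int U\sigma-4.$$

*Proof.* Put $\mathcal E(f)=\iint\log\frac{x+y}{|x-y|}f(x)f(y)$ and
$$I(\sigma)=\mathcal E(\sigma)+2\int\bigl(x\log(x/\theta)-x\bigr)\sigma .$$
The logarithmic potential of the arcsine law gives the identity underlying [LS] and [VK]:
$$I(\sigma)=-\tfrac12\theta^2+\mathcal E(f)+\int U\sigma .$$
Extend $D$ evenly to the real line. Then $\mathcal E(f)=\frac14\int|\xi||\hat D(\xi)|^2d\xi\le\pi\|D\|\|f\|$.

Now compare $I(\sigma)$ term by term with $\log(2^kH(\lambda)^2\theta^{-2n'})$, using Stirling's formula.

* The diagonal and factorial terms cost $\log4\pi-\frac32$ per part.
* By convexity, the terms $-\log|\lambda_i-\lambda_j|$ cost nothing. Each pair at distance two saves $3-4\log2$.
* The remaining errors total at most $\frac18\sum1/\lambda_i$.

Applying Stirling's formula to $n'!$, we find
$$\psi\le X-\bigl(\tfrac12\theta^2-n'-n'\log(\theta^2/2n')\bigr).$$
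The bracket plus $an'$ has minimum $\frac12\theta^2(1-e^{-a})$ over $n'>0$. ∎

**Proposition 6.2.** *Let $\theta$ increase from $\sqrt{2n_0}-1$ if $p\ge211$, and from $\sqrt{2n_1}-5$ if $41\le p\le199$. There is a corresponding sequence of cores $\{x_j:j\in A\}$ with the following properties. Its sizes start below $n_0$, respectively $n_1$, and tend to infinity. Consecutive sizes differ by at most $3J$ if $t\le p/2$, and by at most $6J$ otherwise. Moreover*
$$X/\theta\le\begin{cases}1.11&t\le2,\\0.34+0.4t&2<t\le2.8,\\0.8+0.315t&2.8<t\le p/2,\\2.9+0.25t&t>p/2.\end{cases}$$

*Proof.* Note that $t\le2.8$ occurs only for $p\ge211$.

*Construction.* Interpolate $z(j)=2j+\lfloor j/\ell\rfloor$ linearly. The $j$-th *cell* $[z(j-1),z(j)]$ is $[x_j-1,x_j+1]$, with one extra unit on the right if $\ell\mid j$. On these *long* cells replace $\rho$ by $\min(\rho,\frac13)$, and let $q(s)\,ds$ be the pull-back of the resulting measure under $z$. Put $q=1$ for $s<0$. Then $0\le q(s+\ell)\le q(s)\le1$.

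Suppose first that $t\le p/2$. Replace $q(s)$ by $q(s+\ell)$ on an interval $[0,s_0]$, so as to round $\int_0^\infty q$ down to an integer $k_0$. Since $|\rho'|\ge1/(2\pi\theta)$, we have $s_0\le\max(1.2,0.8t)<\ell-1$.

Put $\Phi(s)=\int_s^\infty q$ and $F(s)=\Phi(s)-\Phi(s+\ell)$. Then $F$ decreases from $\ell$ to $0$. Choose $b_1,\dots,b_\ell$ with $F(b_i)=i-\frac12$. Call $b_i+\ell\mathbb Z$ a *runner*. Its points up to $b_i$ are *occupied*, and the others are *vacant*.

The number of occupied points above $s$ is obtained by rounding each term of $\sum_{h\ge0}F(s+h\ell)=\Phi(s)$ to the nearest integer. Write it as $\Phi(s)+E_+(s)$. Likewise, write the number of vacant points below $s$ as $\int_0^s(1-q)+E_-(s)$. With $y=z(s)$, counting the non-zero terms gives
$$|E_+|\le\tfrac12\lceil(2\theta-y)/p\rceil,\qquad|E_-|\le\tfrac12\lceil y/p\rceil.\tag{7}$$

Label all points by consecutive integers, breaking ties periodically, so that the last point below $s$ has label
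$$j=s+E_-(s)-E_+(s).\tag{8}$$
Let $A$ be the set of positive occupied labels. Translation by $\ell$ shifts labels by $\ell$, so $A$ defines a core.

*The sequence.* As $\theta$ grows, move the $b_i$ continuously, traversing any interval on which $F$ equals $i-\frac12$. The core changes only when two runners cross. This moves at most $J$ parts, each by at most $3$.

When $k_0$ increases, one vacant point in $[0,s_0]$ is replaced by an occupied one. First move its runner to the new position. This adds at most $0.2t/p$ to the bound on $E_-$. Then occupy the point, which by (8) adds a part at most $3J$.

For $t>p/2$, omit the modification on $[0,s_0]$. Let $k_0$ be the integer nearest to $\Phi(0)$, and add $k_0-\Phi(0)$ to (8). Increasing $k_0$ shifts all labels by one. To do this in small steps, interchange the lowest runner successively with all the others, then occupy its first vacancy. That vacancy gives a part below $6J$. Beyond it, the intermediate functions $D$ lie between the two extreme ones.

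*Bounds for $D$.* By (8), up to the corrections listed below,
$$D(z(j))=(1-\bar q)E_++\bar qE_-,\tag{9}$$
where $\bar q$ is a mean of $2\rho$ between $y$ and $z(j)$. The bound obtained from (7) and (9) must be increased as follows.

* Truncating $\rho$ adds at most $\max(0,0.066t-0.19)$, and only when $z(j)\le\theta$.
* Each long cell between $y$ and $z(j)$ adds at most $\min(\rho,\frac13)$.
* Moving the runner adds $0.2t/p$.
* For $s\le s_0$ we add $\frac12+t/p$. Here we use that the number of vacancies below $s$ is non-negative.
* For $t>p/2$, the last two corrections are replaced by $\frac12$, with a further $1$ for $z(j)\le6J$.

For $t\le2$, (9) has absolute value at most $\frac12$. For $2<t\le2.8$ the same holds on $2\theta-p\le y\le p$. The bound is $1-\bar q/2$ to the left of this interval and $(1+\bar q)/2$ to its right. In general, (9) is bounded in absolute value by
$$\frac12+\frac t4\bigl((1-\bar q)(1-y/2\theta)+\bar q\,y/2\theta\bigr).$$
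Allowing for the displacement (8), the bracket is at most $0.53$, and its root mean square on $[0,2\theta]$ is at most $0.43$.

The largest $z(b_i)$ is below $2\theta-8$, so all occupied cells end below $2\theta+J-4$. Hence $\int U\sigma$ vanishes for $J\le4$, and otherwise is at most $0.27(J-4)^{5/2}/\sqrt\theta$.

*Bounds for $X$.* On each cell let $R\ge\frac12$ be the larger of the bounds just obtained at its two ends, and put $\bar R=2\int R|\rho'|$. We have $\int\rho=2\theta/\pi$ and $\int\rho^2=2\theta(\pi-2)/\pi^2$. Since $\sigma$ takes only the values $0$ and $\frac12$, integration by parts gives
$$\|f\|^2\le0.087\theta+\bar R,\qquad\int|f|\ge0.347\theta-D(0)-2\bar R .$$
Also $k=2\theta/\pi+D(0)$. Counting vacant cells below $\sqrt2\theta$ and occupied cells above it gives
$$g\le0.264\theta+2R(\sqrt2\theta)-D(0)+J+1.$$

A linear function with values in $[-R,R]$ and total change $h$ has mean square at most $R^2-Rh+h^2/3$. Apply this to the linear interpolant of $D$ on each ordinary cell, where $h=\int|f|$ and $h^2\le2\int f^2$. The interpolation errors are controlled by the total variation $\frac12$ of $\rho$. We obtain
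$$\|D\|^2\le\int R^2-\int|f|+\tfrac43\|f\|^2+\bar R+\tfrac32\lfloor t/2\rfloor.$$
Substituting the bounds for $R$ in the four ranges gives the asserted bounds for $X$. The claims about the initial and limiting sizes follow from $n'=\frac12\theta^2+\int D$. ∎

**Proposition 6.3.** *Theorem 2 holds in all remaining cases.*

*Proof.* Choose the core of Proposition 6.2 whose size is nearest to $n$, or to $n/2$ in the linear case. Apply Lemma 6.1 with

* $a=p^{-1}\log p$ and $d=1$ if $p\ge211$;
* $a=(p^{-1}+p^{-2})\log p$ and $d=2$ otherwise.

Then $\nu(n)\ge an-d\log p$. So (3) and (4) follow once
$$X+C\le\tfrac12\theta^2(1-e^{-a}),\tag{10}$$
where, respectively,
$$C=c(\lambda,n)+aj+d\log p,$$
$$2C=c(\hat\lambda,n)+aj+d\log p+\tfrac12\log\bigl(\pi(n'+\tfrac12)\bigr)-\log2 .$$
For $t\le p/2$ we have $j\le3J/2$ in the first case and $j\le3J$ in the second. For $t>p/2$ these bounds double. We estimate the costs by (5), or by using a single admissible multiset when that is better.

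The right side of (10), divided by $\theta$, equals $\frac t8p(1-e^{-a})$. Its slope in $t$ exceeds $0.45$ for $p\ge41$ and $0.66$ for $p\ge211$. These slopes exceed those of Proposition 6.2, while $C/\theta$ decreases for fixed $J$. It therefore suffices to test (10) at the initial $\theta$, and where $J$ or the range of $t$ changes.

The margin is smallest for $p\le61$ and for $p=211$. Typical critical values are:

| $(p,\theta)$ | $(41,95)$ | $(61,95)$ | $(211,98.74)$ | $(211,105.5^+)$ |
|---|---|---|---|---|
| $X+C\le$ | $398$ | $298$ | $121.3$ | $138$ |
| right side of (10) $\ge$ | $399$ | $298.5$ | $122$ | $139$ |

For $t>p/2$ we have $C\le0.8\theta$, and (10) follows from $3.7+0.25t\le0.45t$. ∎

Corollary 4.3 and Propositions 5.2 and 6.3 prove Theorem 2. Together with Proposition 3.1 and the cases settled in [M] and [TV, Prop. 2.1], this establishes (1) for every quasi-simple group. Tong-Viet's reduction then gives Theorem 1.
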